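\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathsf{F}}
\newcommand{\FA}{\F(A)}
\newcommand{\WAP}{\operatorname{WAP}}
\newcommand{\DW}{\Delta_{\WAP}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ws}{weak$^*$}
\newcommand{\LI}{L^\infty(G\times G)}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{\sc Derivations and WAP-virtual diagonals: short proofs of the
theorems of Choi, Samei and Stokke}
\author{Claude}
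\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Samei and Stokke proved that derivations on a Banach algebra $A$ extend
to its enveloping dual Banach algebra $\FA$, that $\FA$ is Connes-amenable
exactly when $A$ has a WAP-virtual diagonal, and that $L^1(G)$ has such a
diagonal exactly when it has an ordinary virtual diagonal. We give short,
self-contained proofs of all three results.

The first two follow from one extension lemma. The third, for an arbitrary
locally compact group $G$, follows from an elementary fact: a bounded net of
functions on $G\times G$ is weakly null if each is supported on a strip
$\{(s,t):st\in K\}$ with $K$ compact, and the net eventually vanishes on every
such strip. The virtual diagonal is given by an explicit limit, and no
invariant mean is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Johnson showed that a Banach algebra is amenable if and only if it has a
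virtual diagonal \cite{J2}, and that a locally compact group $G$ is amenable if
and only if $L^1(G)$ is amenable \cite[Theorem 2.5]{J1}. For an algebra with a
compatible \ws\ topology, the corresponding notion is Connes-amenability,
studied systematically by Runde \cite{R1,R3}. Every Banach algebra $A$ has an
enveloping dual Banach algebra $\FA=\WAP(A^*)^*$, and one would like to
recognize Connes-amenability of $\FA$ in terms of $A$. The main results of
\cite{CSS}, namely its Theorems 4.4, 6.12 and 7.13, address this problem. The
terminology is recalled below.

\begin{thm}[Choi, Samei, Stokke]\label{t:main}
Let $A$ be a Banach algebra and $G$ a locally compact group.
\begin{enumerate}
\item For each Banach $A$-bimodule $X$, the space $\F_A(X)=\WAP(X^*)^*$ is a
normal dual $\FA$-bimodule, and each derivation $A\to X$ extends uniquely to a
\ws-continuous derivation $\FA\to\F_A(X)$.
\item $\FA$ is Connes-amenable if and only if $A$ has a WAP-virtual diagonal.
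\item For $L^1(G)$, the existence of a WAP-virtual diagonal, of an
$\LI_{\rm ess}$-virtual diagonal, and of a virtual diagonal are equivalent
conditions. They hold precisely when $G$ is amenable.
\end{enumerate}
\end{thm}

We prove this theorem from textbook functional analysis. The two results of
Johnson just quoted are used only for the last sentence of (iii), as they are
in \cite{CSS}.

In \cite{CSS}, part (i) is obtained by computing the envelope of a triangular
Banach algebra. Part (ii) then uses an Arens-type map
$\FA\times\FA\to\F_A(A\ptp A)$, a weakly universal derivation, and a reduction
to unit-linked modules. We need none of these constructions. The module actions
can be written down directly, and a single lemma extends every map that occurs.
Johnson's argument for virtual diagonals then applies with little change. Runde
adapted that argument to dual Banach algebras in \cite[Theorem 4.8]{R3}, and
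Daws deduced a version of (ii) for Arens regular algebras in \cite[\S3]{Daws}.
The weak compactness argument in our extension lemma abstracts
\cite[Lemma 6.9]{CSS}, which was modelled on \cite[Lemma 4.9]{R3}. Shirinkalam
and Pourabbas \cite[\S2]{SP} also use Johnson's formula directly, for an
approximate version of (ii), while relying on the machinery of \cite{CSS}.

The larger simplification is in (iii). We know of two earlier proofs, and both
depend on Runde's analysis in \cite{R2} of a space of separately $C_0$
functions, defined through the LUC-compactification of $G\times G^{\rm op}$.
One proof passes through Connes-amenability of $M(G)$ and an invariant mean on
$G$; see \cite[Proposition 4.11]{R3}. The other, in \cite[\S\S7--8]{CSS}, avoids
means. It extends a functional from an ideal by using the identity of the
ideal's bidual, proves equivariance for point masses, recovers centrality for
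$L^1(G)$ by strict density, and finally splits off the essential part of a
module.

We keep Runde's idea of localizing to functions that vanish as $st\to\infty$.
However, we work with all bounded measurable functions supported on strips, and
cut off by indicator functions. One short observation, Lemma~\ref{l:escape},
then supplies the weak compactness, the extension of the functional, and its
compatibility with convolution. The observation is of a kind familiar from the
theory of $M$-ideals; what is new here is its use for all three purposes. It
also settles a point left open in \cite{CSS} and \cite{SP}.

Section~\ref{s:prelim} fixes terminology. Sections~\ref{s:ext}, \ref{s:CA} and
\ref{s:group} prove parts (i), (ii) and (iii) respectively, and the lifting
argument in Section~\ref{s:group} is independent of the two sections before it.
Section~\ref{s:closing} records two by-products.

\section{Preliminaries}\label{s:prelim}

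\subsection{Terminology and standard facts}

Bimodules are Banach bimodules, not necessarily contractive. Linear maps,
bilinear maps and derivations are bounded. The dual of a bimodule $X$ has the
actions $\pair{a\cdot\psi}{x}=\pair{\psi}{x\cdot a}$ and
$\pair{\psi\cdot a}{x}=\pair{\psi}{a\cdot x}$.

A \emph{dual Banach algebra} is a Banach algebra $B=(B_*)^*$ whose product is
separately \ws-continuous. A \emph{normal dual $B$-bimodule} is a $B$-bimodule
$N=(N_*)^*$ whose two actions are separately \ws-continuous. Any \ws-closed
sub-bimodule of $N$ is again a normal dual bimodule. We call $B$
\emph{Connes-amenable} if every \ws-continuous derivation from $B$ to a normal
dual bimodule is inner, that is, of the form $u\mapsto u\cdot n-n\cdot u$.

A bilinear form $\beta$ on $Y\times Z$ is \emph{weakly compact} if
$y\mapsto\beta(y,\cdot)$ is a weakly compact operator $Y\to Z^*$. By
Gantmacher's theorem, which says that an operator is weakly compact if and only
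if its adjoint is, this condition is symmetric in the two variables. It is
preserved by sums and by composition with linear maps in either variable.

\emph{A separately \ws-continuous form on a product of dual spaces is weakly
compact.} Indeed, $y\mapsto\beta(y,\cdot)$ is then \ws-to-weak continuous from
$Y$ into $Z_*$, and the unit ball of $Y$ is \ws-compact.

We also use Krein's theorem: the closed absolutely convex hull of a weakly
compact subset of a Banach space is weakly compact. See
\cite[Chapters V and VI]{DS} for these classical results.

\subsection{The enveloping spaces}

For an $A$-bimodule $X$, let $\WAP(X^*)$ consist of those $\psi\in X^*$ for
which $a\mapsto a\cdot\psi$ and $a\mapsto\psi\cdot a$ are weakly compact.
Equivalently, $\pair{\psi}{a\cdot x}$ and $\pair{\psi}{x\cdot a}$ are weakly
compact forms on $A\times X$. For $X=A$ this is the single condition that
$\psi(ab)$ be a weakly compact form. Since the weakly compact operators form a
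closed operator ideal, $\WAP(X^*)$ is a closed sub-bimodule of $X^*$. Put
\[
 \F_A(X)=\WAP(X^*)^*,\qquad \FA=\F_A(A),
\]
and let $\bar x\in\F_A(X)$ denote evaluation at $x\in X$.

By the Hahn--Banach and Goldstine theorems, $\{\bar x:\norm{x}\le1\}$ is
\ws-dense in the unit ball of $\F_A(X)$. So an identity between separately
\ws-continuous expressions holds on these spaces as soon as it holds for
elements of the form $\bar x$: take limits in one variable at a time. We refer
to this as arguing \emph{by density}.

\section{Normal dual modules and extension of derivations}\label{s:ext}

\begin{prop}[The module actions]\label{p:actions}
Let $X$ be an $A$-bimodule. The actions of $A$ on $X$ extend uniquely to
separately \ws-continuous actions of $\FA$ on $\F_A(X)$. These make $\FA$ a
dual Banach algebra and $\F_A(X)$ a normal dual $\FA$-bimodule.
\end{prop}

\begin{proof}
Write $E=\WAP(X^*)$. For $m\in E^*$ and $\psi\in E$, define $c_{m,\psi}\in A^*$
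by $c_{m,\psi}(a)=\pair{m}{\psi\cdot a}$. The form
$c_{m,\psi}(ab)=\pair{b\cdot m}{\psi\cdot a}$ is weakly compact, because
$a\mapsto\psi\cdot a$ is. Hence $c_{m,\psi}\in\WAP(A^*)$, and we may set
\[
 \pair{u\cdot m}{\psi}=\pair{u}{c_{m,\psi}}\qquad(u\in\FA).
\]
This defines a bounded bilinear map, \ws-continuous in $u$, with
$\bar a\cdot m=a\cdot m$.

To prove continuity in $m$, fix $u$ and $\psi$. Take a bounded net $(a_i)$ with
$\bar a_i\to u$ \ws. After passing to a subnet, $\psi\cdot a_i$ converges weakly
to some $\psi'\in E$. Then $\pair{u\cdot m}{\psi}=\pair{m}{\psi'}$ for every
$m\in E^*$, as required.

The right action is constructed symmetrically, and uniqueness holds by density.
When $X=A$, the two actions therefore give the same product, and the formula
above gives $\norm{uv}\le\norm{u}\norm{v}$. Associativity and the bimodule
identities hold by density.
\end{proof}

By uniqueness, these are the product and actions used in \cite{CSS}. We regard
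any $\FA$-bimodule as an $A$-bimodule through $a\mapsto\bar a$.

\begin{lem}[Extension lemma]\label{l:extend}
Let $X$ be an $A$-bimodule, $N$ a normal dual $\FA$-bimodule, and $T:X\to N$ a
linear map. Suppose that each of $T(a\cdot x)$ and $T(x\cdot a)$, as a function
of $(a,x)$, is a finite sum of terms
\[
 P(a)\cdot Q(x)\qquad\text{or}\qquad Q(x)\cdot P(a),
\]
where in each term one of the linear maps $P,Q$ takes values in $\FA$ and the
other in $N$. Then there is a unique \ws-continuous linear map
$\widetilde T:\F_A(X)\to N$ with $\widetilde T(\bar x)=T(x)$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $\psi\in N_*$. The forms $\pair{u\cdot n}{\psi}$ and $\pair{n\cdot u}{\psi}$
on $\FA\times N$ are separately \ws-continuous, hence weakly compact. By the
hypothesis, $\pair{T(a\cdot x)}{\psi}$ and $\pair{T(x\cdot a)}{\psi}$ are weakly
compact too. Thus $T^*$ maps $N_*$ into $\WAP(X^*)$. Take $\widetilde T$ to be
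the adjoint of this map. It is unique by density.
\end{proof}

\begin{thm}[Extension of derivations]\label{t:der}
Let $X$ be an $A$-bimodule and $D:A\to X$ a derivation. There is a unique
\ws-continuous derivation $\widetilde D:\FA\to\F_A(X)$ such that
$\widetilde D(\bar a)=\overline{D(a)}$ for all $a\in A$.
\end{thm}

\begin{proof}
The map $T(a)=\overline{D(a)}$ satisfies
$T(ab)=\bar a\cdot T(b)+T(a)\cdot\bar b$, so Lemma~\ref{l:extend} applies to it.
The extension satisfies the derivation identity by density.
\end{proof}

\section{Connes-amenability and WAP-virtual diagonals}\label{s:CA}

Give $A\ptp A$ the actions $a\cdot(b\otimes c)=ab\otimes c$ and
$(b\otimes c)\cdot a=b\otimes ca$, and let $\Delta:A\ptp A\to A$ be the product
map. By Lemma~\ref{l:extend}, the bimodule map $w\mapsto\overline{\Delta(w)}$
has a \ws-continuous extension
\[
 \DW:\F_A(A\ptp A)\to\FA .
\]
It is an $\FA$-bimodule map by density.

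\begin{dfn}[{\cite[Definition 6.4]{CSS}}]\label{d:wapvd}
A \emph{WAP-virtual diagonal} for $A$ is an element $M\in\F_A(A\ptp A)$ with
$a\cdot M=M\cdot a$ and $\DW(M)\cdot a=\bar a$ for all $a\in A$.
\end{dfn}

\begin{thm}\label{t:CA}
$\FA$ is Connes-amenable if and only if $A$ has a WAP-virtual diagonal.
\end{thm}

\begin{proof}
Suppose that $\FA$ is Connes-amenable. If we give $\FA$ its usual left action
and the zero right action, the identity map is a \ws-continuous derivation into
a normal dual bimodule. Since it is inner, $\FA$ has a right identity. By
symmetry it has a left identity, and hence an identity $e$. (This is the
standard argument; compare \cite[Proposition 4.1]{R1}.)

The image of the closed unit ball under $\DW$ is \ws-compact, and it contains
$\bar a\bar b$ whenever $\norm{a},\norm{b}\le1$. Taking limits in one variable at
a time, we see that it contains $uv$ for all $u,v$ in the unit ball of $\FA$.
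Hence $e=e^2=\DW(s)$ for some $s$. Now $u\mapsto u\cdot s-s\cdot u$ is a
\ws-continuous derivation into the normal dual bimodule $\ker\DW$. It is
implemented by some $n\in\ker\DW$, and $s-n$ is a WAP-virtual diagonal.

Conversely, let $M$ be a WAP-virtual diagonal and put $e=\DW(M)$. By density,
$u\cdot M=M\cdot u$ and $eu=u$ for all $u\in\FA$. Applying $\DW$ to the first
identity gives $ue=u$ as well.

Let $D:\FA\to N$ be a \ws-continuous derivation into a normal dual bimodule.
Define $T:A\ptp A\to N$ by $T(b\otimes c)=\bar b\cdot D(\bar c)$. Then
\[
 T(a\cdot w)=\bar a\cdot T(w),\qquad
 T(w\cdot a)=T(w)\cdot\bar a+\overline{\Delta(w)}\cdot D(\bar a).
\]
So Lemma~\ref{l:extend} provides $\widetilde T$, and by density
\[
 \widetilde T(u\cdot M)=u\cdot\widetilde T(M),\qquad
 \widetilde T(M\cdot u)=\widetilde T(M)\cdot u+e\cdot D(u).
\]
With $n=\widetilde T(M)$, this says that $e\cdot D(u)=u\cdot n-n\cdot u$.

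Finally put $z=D(e)-e\cdot D(e)$, so that $u\cdot z=0$ for all $u$. The identity
$D(u)=e\cdot D(u)+D(e)\cdot u$, multiplied on the left by $e$, gives
$e\cdot D(e)\cdot u=0$. Therefore $D(u)=e\cdot D(u)+z\cdot u$, and
\[
 D(u)=u\cdot(n-z)-(n-z)\cdot u. \qedhere
\]
\end{proof}

\section{Lifting diagonals for the group algebra}\label{s:group}

Let $G$ be a locally compact group and $A=L^1(G)$. Products in $A$ are
convolutions, while products in $L^\infty$ spaces are pointwise. As usual,
$A\ptp A=L^1(G\times G)$, with dual $\LI$. For $a\in A$, $h\in\LI$ and
$f\in L^\infty(G)$ we have, locally almost everywhere,
\begin{equation}\label{eq:actions}
\begin{gathered}
 (a\cdot h)(s,t)=\int h(s,tx)\,a(x)\,dx,\qquad
 (h\cdot a)(s,t)=\int h(xs,t)\,a(x)\,dx,\\
 (\Delta^*f)(s,t)=f(st).
\end{gathered}
\end{equation}

\begin{dfn}[{compare \cite[Definition 7.1]{CSS}}]
Let $V$ be a closed sub-bimodule of $\LI$. A \emph{$V$-virtual diagonal} is a
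functional $M\in V^*$ such that, for all $a\in A$,
\begin{align}
 \pair{M}{a\cdot v}&=\pair{M}{v\cdot a} &&(v\in V),\label{eq:central}\\
 \pair{M}{\Delta^*(a\cdot\phi)}&=\pair{\phi}{a}
   &&(\phi\in A^*,\ \Delta^*\phi\in V).\label{eq:unit}
\end{align}
For $V=\LI$ this is a \emph{virtual diagonal} in Johnson's sense.
\end{dfn}

The two other cases of interest are
\[
 \cW=\WAP(\LI),\qquad
 \cU=\LI_{\rm ess}
    =\overline{\operatorname{lin}}\,\{a\cdot h\cdot b: a,b\in A,\ h\in\LI\}.
\]
Since $\Delta^*$ is an isometric bimodule map, $\Delta^*\phi\in\cW$ if and only
if $\phi\in\WAP(A^*)$. So the $\cW$-virtual diagonals are exactly the
WAP-virtual diagonals of Definition~\ref{d:wapvd}.

\begin{thm}\label{t:group}
The following are equivalent:
\begin{enumerate}
\item $L^1(G)$ has a WAP-virtual diagonal;
\item $L^1(G)$ has a $\cU$-virtual diagonal;
\item $L^1(G)$ has a virtual diagonal.
\end{enumerate}
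\end{thm}

By the two theorems of Johnson quoted in the introduction, (iii) holds if and
only if $G$ is amenable. Thus Theorem~\ref{t:group} will complete the proof of
Theorem~\ref{t:main}.

\subsection{Functions supported on strips}

The letters $K,K',L$ denote compact subsets of $G$, directed by inclusion. Put
$\chi_K(s,t)=1_K(st)$, and say that $h$ \emph{lives over} $K$ if $h=\chi_Kh$. Let
\[
 \cJ=\{h\in\LI: h\text{ lives over some compact set}\}.
\]
Suppose that $h$ lives over $K$ and $a\in C_c(G)$ has support $C$. By
\eqref{eq:actions}, $a\cdot h$ lives over $KC^{-1}$ and $h\cdot a$ lives over
$C^{-1}K$. So the normed space $\cJ$ is stable under both actions of $C_c(G)$.

Say that a bounded net $(h_i)$ in $\cJ$ \emph{escapes} if, for each $L$, we have
$\chi_Lh_i=0$ eventually.

\begin{lem}\label{l:escape}
If $(h_i)$ escapes, then $m(h_i)\to0$ for every $m\in\cJ^*$. In particular,
$h_i\to0$ weakly in $\LI$.
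\end{lem}

\begin{proof}
Assume that $\norm{h_i}\le1$. Given $\varepsilon>0$, choose $g\in\cJ$ with
$\norm{g}\le1$ and $|m(g)|\ge\norm{m}-\varepsilon$. Eventually $gh_i=0$, and then
$\norm{g+\lambda h_i}\le1$ for all scalars $\lambda$ of modulus one. Hence
$|m(g)|+|m(h_i)|\le\norm{m}$, so $|m(h_i)|\le\varepsilon$.
\end{proof}

\subsection{Two consequences}

The one-point compactification is used below as in \cite[Lemma 4.4]{R2}, with
Lemma~\ref{l:escape} replacing the appeal to Grothendieck's theorem on pointwise
compactness.

\begin{lem}[Weak compactness]\label{l:wap}
If $a,b\in C_c(G)$ and $h\in\cJ$, then $a\cdot h\cdot b\in\cW$.
\end{lem}

\begin{proof}
The function $g=a\cdot h\cdot b$ lives over some $K$. For $x\in G$ put
$g_x=(\delta_x*a)\cdot h\cdot b$. The map $x\mapsto g_x$ is bounded and
norm-continuous, because translation is continuous in $L^1(G)$. Also
$g_x(s,t)=g(s,tx)$, so $g_x$ lives over $Kx^{-1}$, which misses $L$ when
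$x\notin L^{-1}K$. By Lemma~\ref{l:escape}, setting $g_\infty=0$ gives a weakly
continuous map on the one-point compactification of $G$. Its range is weakly
compact, and by Krein's theorem so is the closed absolutely convex hull $H$ of
that range.

For $c\in A$, the Bochner integral formula $ca=\int c(x)\,\delta_x*a\,dx$ gives
$c\cdot g=\int c(x)g_x\,dx$. This lies in $H$ when $\norm{c}_1\le1$, so
$c\mapsto c\cdot g$ is weakly compact. For $c\mapsto g\cdot c$, argue in the
same way with $a\cdot h\cdot(b*\delta_x)$. This is the function
$(s,t)\mapsto g(xs,t)$, which lives over $x^{-1}K$.
\end{proof}

\begin{lem}[Removing the cut-off]\label{l:cutoff}
Let $m\in\cJ^*$. Then $\widehat m(h)=\lim_K m(\chi_Kh)$ exists for every
$h\in\LI$, and defines a functional of norm $\norm{m}$. For $a\in C_c(G)$,
\[
 \widehat m(a\cdot h)=\lim_K m\bigl(a\cdot(\chi_Kh)\bigr),\qquad
 \widehat m(h\cdot a)=\lim_K m\bigl((\chi_Kh)\cdot a\bigr).
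\]
\end{lem}

\begin{proof}
The net $\chi_Kh-\chi_{K'}h$, indexed by pairs $(K,K')$, escapes. So
$m(\chi_Kh)$ is a Cauchy net by Lemma~\ref{l:escape}, which gives the first
assertion. Next, the functions $d_K=\chi_K(a\cdot h)-a\cdot(\chi_Kh)$ form a
bounded net in $\cJ$, and
\[
 d_K(s,t)=\int\bigl(1_K(st)-1_K(stx)\bigr)\,h(s,tx)\,a(x)\,dx .
\]
Thus $\chi_Ld_K=0$ once $K$ contains $L\cup L\operatorname{supp}(a)$. Hence
$(d_K)$ escapes and $m(d_K)\to0$. The right action is handled in the same way,
with $xst$ in place of $stx$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:group}}

A virtual diagonal restricts to a $V$-virtual diagonal for every $V$, so (iii)
implies (i) and (ii). We prove the two converses together.

Let $M$ be a $V$-virtual diagonal, where $V$ is $\cW$ or $\cU$. In either case
$V$ contains $C_c(G)\cdot\cJ\cdot C_c(G)$, by Lemma~\ref{l:wap} or by definition.
Take a two-sided approximate identity $(e_i)$ for $A$, with $e_i\in C_c(G)$ and
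$\norm{e_i}_1=1$. By the Banach--Alaoglu theorem we may pass to a subnet for
which
\[
 m(h)=\lim_i\pair{M}{e_i\cdot h\cdot e_i}
\]
exists for all $h\in\cJ$. (This is the usual device for passing to essential
modules; compare \cite[Proposition 1.8]{J1}.) We claim that $\widehat m$ is a
virtual diagonal.

Let $b,c\in C_c(G)$. For $h\in\cJ$, condition \eqref{eq:central} gives
\begin{align*}
 m(bc\cdot h)&=\lim_i\pair{M}{e_ib\cdot(c\cdot h\cdot e_i)}
   =\lim_i\pair{M}{c\cdot h\cdot e_i^2b}=\pair{M}{c\cdot h\cdot b},\\
 m(h\cdot bc)&=\lim_i\pair{M}{(e_i\cdot h\cdot b)\cdot ce_i}
   =\lim_i\pair{M}{ce_i^2\cdot h\cdot b}=\pair{M}{c\cdot h\cdot b}.
\end{align*}
Hence, by Lemma~\ref{l:cutoff}, for every $h\in\LI$,
\begin{equation}\label{eq:key}
 \widehat m(bc\cdot h)=\lim_K\pair{M}{c\cdot(\chi_Kh)\cdot b}
   =\widehat m(h\cdot bc).
\end{equation}
The products $bc$ are dense in $A$, so $\widehat m$ satisfies \eqref{eq:central}.

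Now let $a,b,c\in C_c(G)$ and $f\in L^\infty(G)$. Put
$\phi_K=c\cdot(1_Kf)\cdot b$, so that
$\Delta^*\phi_K=c\cdot(\chi_K\Delta^*f)\cdot b\in V$. Apply \eqref{eq:key} with
$ac$ in place of $c$ and $h=\Delta^*f$, and then apply \eqref{eq:unit} for $M$:
\[
 \widehat m\bigl(\Delta^*(bac\cdot f)\bigr)
 =\lim_K\pair{M}{\Delta^*(a\cdot\phi_K)}
 =\lim_K\pair{\phi_K}{a}
 =\lim_K\pair{1_Kf}{bac}=\pair{f}{bac}.
\]
The products $bac$ are dense in $A$, so $\widehat m$ satisfies \eqref{eq:unit}.
Thus $\widehat m$ is a virtual diagonal, and $\norm{\widehat m}\le\norm{M}$.
\hfill$\Box$

\section{Closing remarks}\label{s:closing}

\begin{rem}[Equivariance of the extension map]
Let $\mathcal I$ be the closed ideal of $\cU$ generated by $\Delta^*C_0(G)$. In
\cite[Proposition 8.5]{CSS} a map $S:\mathcal I^*\to\cU^*$ is constructed and
shown to commute with translations. Whether it is an $L^1(G)$-bimodule map is
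left open there, and again at the end of \cite{SP}. The answer is yes.

Choose $u_K\in C_c(G)$ with $1_K\le u_K\le1$. Then $(\Delta^*u_K)$ is a bounded
approximate identity for $\mathcal I$, so the definition of $S$ gives
$\pair{S\phi}{h}=\lim_K\pair{\phi}{(\Delta^*u_K)h}$. For $a\in C_c(G)$ and
$h\in\cU$, the net
\[
 (\Delta^*u_K)(a\cdot h)-a\cdot\bigl((\Delta^*u_K)h\bigr)
\]
lies in $\mathcal I$. It escapes, by the calculation in Lemma~\ref{l:cutoff}
with $u_K$ in place of $1_K$, and so it is weakly null. Therefore
$(S\phi)\cdot a=S(\phi\cdot a)$. The other side is symmetric, and $C_c(G)$ is
dense in $L^1(G)$.
\end{rem}

\begin{rem}[Weights]
Section~\ref{s:group} also applies to $A=L^1(G,\omega)$, where
$\omega:G\to(0,\infty)$ is continuous and submultiplicative. The dual of
$A\ptp A$ now has the norm
$\operatorname{ess\,sup}|h(s,t)|/(\omega(s)\omega(t))$. The norm of a disjoint
sum is still the maximum of the two norms, so Lemma~\ref{l:escape} is unchanged.
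In Lemma~\ref{l:wap}, divide the translates by $\omega(x)$ and integrate them
against $c(x)\omega(x)\,dx$. The approximate identity is now merely bounded and
$\Delta^*$ merely bounded below, which affects only the final norm estimate.
With Theorem~\ref{t:CA}, this shows that $\F(L^1(G,\omega))$ is Connes-amenable
if and only if $L^1(G,\omega)$ has a virtual diagonal. For related results on
discrete groups, see \cite[\S5]{Daws}.
\end{rem}

\end{document}
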